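\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Computable information and Krengel entropy\\ of intermittent dynamical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the exact asymptotic behaviour of the information measured by the
Lempel--Ziv algorithms on the orbits of the Manneville map $x+x^z \pmod 1$.
For $z>2$, Benci, Bonanno, Galatolo, Menconi and Virgilio proved that the
mean length of the LZ77 code lies between constant multiples of
$n^{1/(z-1)}$ and $n^{1/(z-1)}\log n$. We remove the logarithm and identify
the constant: almost everywhere and in the mean, the code is asymptotically
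$z-1$ times as long as the shortest program. The LZ78 code is asymptotically
as short as the shortest program if and only if $z<3$, and the algorithm
CASToRe loses at most a factor $2$. These results rest on a ratio ergodic
theorem for the number $t$ of LZ77 phrases: for a general class of infinite
measure preserving systems, with no mixing assumption, $t\log t$ estimates
the Krengel entropy. For the Manneville map this proves an identity proposed
by Korabel and Barkai on numerical grounds.
\end{abstract}

\tableofcontents

\section{Introduction}

In this paper we determine how many bits some standard compression
algorithms spend on an orbit of an intermittent system, and we compare this
number with the Algorithmic Information Content ($AIC$) of the orbit. The
main example is the Manneville map $T(x)=x+x^z \pmod 1$, $z>1$, coded by its
two branches. For $z\ge2$ its absolutely continuous invariant measure is
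infinite, and the information in $n$ steps of an orbit grows sublinearly.
The following relations hold almost everywhere and in the mean (logarithms
are in base $2$):

\begin{itemize}
\item the length of the LZ77 code satisfies
$I_{LZ77}\sim\max\{1,z-1\}\,AIC$; in particular, for $z>2$ its mean is
asymptotic to a constant times $n^{1/(z-1)}$;

\item the number $t$ of LZ77 phrases satisfies
$t\log t\sim AIC\sim\log (T^n)'(x)$;

\item $I_{LZ78}\sim AIC$ if $z<3$, whereas
$I_{LZ78}\sim\sqrt{n/2}\,\log n$ if $z\ge3$;

\item the length of the CASToRe code is at most $(2+o(1))\,AIC$.
\end{itemize}

The sublinear growth of the $AIC$ for this map was discovered by Gaspard and
Wang \cite{GW}, and was later studied by means of a special encoding in
\cite{BG}. Zweim\"uller \cite{Z06} obtained its exact behaviour, by proving a
ratio ergodic theorem for the $AIC$ in which the limit is the Krengel entropy.
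Thus the relation $AIC\sim\log(T^n)'$ is known. The $AIC$, however, is not
computable, and less has been proved about the algorithms which replace it
in experiments.

Benci, Bonanno, Galatolo, Menconi and Virgilio \cite{BBGMV} showed that, for
$z>2$ and $p=1/(z-1)$,
\begin{equation}\label{old}
c\,n^p\le \mathbb E[I_{LZ77}]\le C\,n^p\log n .
\end{equation}
They studied CASToRe on this map numerically, and pointed out that LZ78
cannot be expected to detect exponents below $1/2$. Scaling laws for the
Lempel--Ziv complexity of intermittent maps were then investigated in the
physical literature \cite{SA,KB10}. Korabel and Barkai \cite{KB10,KB13}
proposed that $t\log t$ and $\log(T^n)'$ have asymptotically equal means, and
stated that only numerical evidence supported this
\cite[eq.~(28)]{KB13}. We know of no proof of their identity, or of a
rigorous sharpening of (\ref{old}).

The logarithm in (\ref{old}) comes from a comparison with the empirical
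entropy \cite{KM}, which itself carries this factor (see \cite{Ok} for a
recent study). Our aim is to avoid that comparison. We measure time by the
number $r$ of runs of equal symbols. The runs form a stationary process on a
countable alphabet, with some entropy rate $h$. Modified Lempel--Ziv codes
which read such a process letter by letter are known to be optimal under a
logarithmic moment condition \cite{UK}. The standard algorithms do not read
runs: they cut them at arbitrary places. We adapt Ziv's inequality
\cite[Ch.~13]{CT} and the coding argument of Ornstein and Weiss \cite{OW} to
show that the cuts cost only $o(r)$ bits. It follows that LZ77 produces about
$hr/\log r$ phrases. Each has a pointer of about $\log n$ bits, and the factor
$z-1$ is the limit of $\log n/\log r$.

\bigskip

Section 2 describes the algorithms and gives two estimates for finite strings.

Section 3 treats information sources whose runs are stationary and ergodic.

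Section 4 deduces the ratio ergodic theorem for dynamical systems, and shows
that its entropy hypothesis cannot be dropped.

Section 5 proves the results on the Manneville map.

\section{Compression algorithms and finite strings}

Let $\mathcal A$ be a finite alphabet. The $AIC$ of a string is the length of
the shortest binary program which produces it on a fixed universal machine.
If $I_Z$ is the length of the output of a recursive lossless coding $Z$, then
$AIC\le I_Z+O(1)$. The letter $C$ denotes constants which may change from
line to line.

A \emph{run} is a maximal block of equal consecutive symbols. In this section
we consider a string of length $n$, with runs numbered $0,\dots,r$.

\begin{definition}
A \emph{parsing} is a decomposition of the string into consecutive nonempty
words, called \emph{phrases}. A word is \emph{constant} if it uses one letter
and \emph{mixed} otherwise. The \emph{stem} of a phrase is the phrase without
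its last symbol. A parsing is \emph{distinct} if the phrases other than the
last are pairwise different. It is \emph{copying} if every nonempty stem has
an occurrence which starts earlier in the string.
\end{definition}

We write $t$ for the number of phrases and $m$ for the number of mixed
phrases. The $j$-th phrase starts at position $n_j$ and has length $l_j$, and
we set $L=\sum_j\log(2l_j)$. Note that $L\ge t$ and $L\ge\log n$, and that a
run meets at most two mixed phrases.

\subsection{The algorithms}

Each algorithm works from left to right, and its last phrase may be cut short
by the end of the string.

In \textbf{LZ77} \cite{LZ77}, the next phrase is the shortest word at the
current position which has no occurrence starting earlier. The window is
infinite and overlaps are allowed, as in the estimates of \cite{KM} used in
\cite{BBGMV}. For each phrase the code contains the position of an earlier
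occurrence of the stem, the length in a universal code for the integers
\cite{El}, and the last symbol. Hence
\begin{equation}\label{c77}
I_{LZ77}=\sum_{j=1}^t b_j+O(L),\qquad \log n_j\le b_j\le\log n+1,
\end{equation}
where $b_j$ is the size of the $j$-th pointer. This covers pointers of fixed
and of growing width.\footnote{If the lengths are also written with
$\lceil\log n\rceil$ bits each, the proofs below give twice the stated
constant for $I_{LZ77}$.}

In \textbf{LZ78} \cite{LZ78}, the next phrase is the shortest word which is
not an earlier phrase. It is coded by the index of its stem and by its last
symbol. In \textbf{CASToRe} \cite{BBGMV}, the dictionary consists of the
letters and the earlier phrases. The next phrase is the longest dictionary
word matching the input, followed by the longest dictionary word matching what
comes after it. It is coded by two indices. Hence
\begin{equation}\label{c78}
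I_{LZ78}=t\log t+O(t),\qquad I_{CAS}=2t\log t+O(t),
\end{equation}
where each algorithm has its own $t$. All three parsings are distinct, and the
first two are copying.

We also use a code $Z_*$ which keeps the LZ77 parsing and changes the
pointers. It starts with $n$ and $r$, and records lengths and last symbols as
before. A flag tells whether the stem is mixed. A constant stem is given by
its letter. A mixed stem is given by the length $u$ of its first run and the
index $i$ of the run in which an earlier occurrence starts. The first $u$
symbols of that occurrence are the last $u$ symbols of run $i$. This run
precedes the one in which the phrase starts, so the decoder can locate the
occurrence. Thus
\begin{equation}\label{cstar}
I_{Z_*}=t\log(r+1)+O(L).
\end{equation}
Like the LZ77 parsing \cite{RPE}, this code is computable in linear time.

\subsection{Runs and phrases}

\begin{lemma}\label{meet}
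(i) In LZ77, a run meets at most two phrases, and contains at most one phrase
other than the last.

(ii) In CASToRe, a run of length $\lambda$ meets at most $C\log(2\lambda)$
phrases.
\end{lemma}

\begin{proof}
(i) Suppose that a phrase starts in a run, but not at its first symbol. The
rest of the run also occurs one place earlier. So the phrase goes beyond the
run, or it is the last phrase. Both claims follow.

(ii) Consider a phrase, not the last, contained in a run of the letter $c$.
Let $x$ be the number of symbols from the start of the phrase to the end of
the run. Let $d\le x$ be maximal such that $c^d$ is in the dictionary. The
first of the two words forming the phrase is $c^d$.

If $d>x/4$, fewer than $3x/4$ symbols remain after the phrase. This happens
$O(\log 2\lambda)$ times. If $d\le x/4$, the second word is also $c^d$. Then
$c^{2d}$ enters a dictionary which contained no $c^j$ with $d<j\le4d$. The
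dyadic interval $[2^k,2^{k+1})$ containing $2d$ lies in this range. So this
case occurs at most once for each dyadic interval meeting $[1,\lambda]$.
\end{proof}

By the inequality of arithmetic and geometric means, positive numbers
$w_1,\dots,w_k$ with sum at most $1$ satisfy
\begin{equation}\label{amgm}
k\log k\le\sum_{s=1}^k\log(1/w_s).
\end{equation}
The next lemma will serve to pass from pointwise limits to means.

\begin{lemma}\label{crude}
Let $W=\sum\log^2(2\lambda)$, the sum being over the lengths of all the runs
of the string. Then $m\log m\le CW$ for LZ78, $t\log t\le CW$ for LZ77 and
CASToRe, and $L\le2W$ for LZ77. Here $C$ depends only on $\mathcal A$.
\end{lemma}

\begin{proof}
Give a word with run lengths $\lambda_1,\dots,\lambda_k$ the weight
$\prod_i(4|\mathcal A|\lambda_i^2)^{-1}$. The total weight of the nonempty
words is at most $\sum_{k\ge1}(\pi^2/24)^k<1$. Apply (\ref{amgm}) to the
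phrases being counted, omitting the last. A run of length $\lambda$
contributes at most $C\log(2\lambda)$ to the right side for each such phrase
that it meets, and it meets at most $C\log(2\lambda)$ of them. This gives the
first two bounds. Finally $2l_j\le\prod(2\lambda)$, the product being over
the runs met by the $j$-th phrase, and Lemma \ref{meet}(i) gives $L\le2W$.
\end{proof}

\section{Information sources}

Let $Y_i=(c_i,\tau_i)$, $i\ge1$, be a stationary ergodic process with values
in $\mathcal Y=\mathcal A\times\{1,2,\dots\}$ and with $c_{i+1}\ne c_i$. We
write $P$ for its law and its marginals, and $Y_J=(Y_i)_{i\in J}$ for an
interval $J$ of indices. We consider the infinite string
\[
\omega=c_0^{\tau_0}c_1^{\tau_1}c_2^{\tau_2}\cdots,
\]
where run $0$ is arbitrary, with $c_0\ne c_1$. The exceptional null sets below
do not depend on run $0$. Let $\omega^n$ be the first $n$ symbols, and let
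$r=r_n$ be the index of the run containing the $n$-th symbol. Parsings and
code lengths refer to $\omega^n$, and limits are taken as $n\to\infty$.

We use three conditions, in increasing order of strength:
\[
\text{(H0)}\ H(Y_1)<\infty,\qquad
\text{(H1)}\ E_P\log\tau_1<\infty,\qquad
\text{(H2)}\ E_P\log^2\tau_1<\infty .
\]
Here $H$ is the Shannon entropy. Condition (H0) is assumed throughout the
section, and $h=\lim_kH(Y_{k+1}\mid Y_{[1,k]})$ is the entropy per run. The
mean of $\tau_1$ may be infinite.

\subsection{Upper and lower bounds for parsings}

Let $\psi\ge0$ be a function with $E_P\psi(Y_1)<\infty$. Write
$\psi\le C+(\psi-C)^+$ with $C$ a large integer, and apply the ergodic
theorem. We see that, almost surely, for every $\varepsilon>0$ there is $C$
such that for all large $r$
\begin{equation}\label{sparse}
\sum_{i\in B}\psi(Y_i)\le C|B|+\varepsilon r
\qquad\text{for every }B\subset[1,r].
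\end{equation}
By (H0), this applies to $\varphi(y)=-\log P(y)$.

\begin{lemma}\label{upper}
Almost surely, for every $\varepsilon>0$ there is $C$ such that the following
holds for all large $r$. Let $J_1,\dots,J_M\subset[1,r]$ be intervals. Suppose
that no index lies in more than two of them, and that an index lying in two is
an endpoint of both. Let $u_s,v_s$ be positive integers such that the triples
$(u_s,v_s,Y_{J_s})$ are pairwise different. Then
\[
M\log M\le(h+\varepsilon)r+CM+2\sum_{s}\log(u_sv_s).
\]
\end{lemma}

\begin{proof}
Choose $k\ge1$ with $H(Y_{k+1}\mid Y_{[1,k]})<h+\varepsilon$. For
$y\in\mathcal Y^\ell$ put $Q(y)=\prod_{i=1}^\ell Q_i$, where
$Q_i=P(y_i\mid y_{[i-k,i-1]})$ if $k<i<\ell$, and $Q_i=P(y_i)$ otherwise.
Undefined conditional probabilities are set to $0$. The sum of $Q$ over
$\mathcal Y^\ell$ is at most $1$, so the weights
\[
w(u,v,y)=\frac{Q(y)}{8u^2v^2\ell^2}
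\]
have total sum at most $1$. We apply (\ref{amgm}) to the given triples and
estimate the right side.

The conditional factors correspond to interior indices of the intervals, and
each such index is used once. For large $r$ they contribute at most
\[
\sum_{k<i\le r}-\log P(Y_i\mid Y_{[i-k,i-1]})\le(h+\varepsilon)r,
\]
by the ergodic theorem. The other factors of $Q$ involve at most $(k+1)M$
indices, each at most twice. By (\ref{sparse}) they contribute at most
$CM+2\varepsilon r$. Since $\log(8\ell^2)\le C+\varepsilon\ell$ and
$\sum|J_s|\le2r$, the factors $8\ell^2$ also contribute at most
$CM+2\varepsilon r$. This is the claim with $5\varepsilon$ in place of
$\varepsilon$.
\end{proof}

We shall use the lemma as follows. Suppose that $M=M_n$ satisfies
$M\log M\le(h+\varepsilon)r+C_\varepsilon M$ for every $\varepsilon$ and all
large $n$. Either $\log M\le C_\varepsilon/\varepsilon$, or the last term is
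at most $\varepsilon M\log M$. Hence $\limsup M\log M/r\le h$, and therefore
\begin{equation}\label{conseq}
M=o(r),\qquad M\log r=M\log M+o(r)\le(h+o(1))\,r .
\end{equation}
The equality holds because $(M/r)\log(r/M)\to0$. These conclusions are not
affected by adding a bounded quantity to $M$.

For the lower bounds we use a standard argument of Barron \cite{Ba}. Let
$q_r\ge0$ be fixed functions on $\mathcal Y^r$ with sum at most $1$. The event
$q_r(Y_{[1,r]})\ge r^2P(Y_{[1,r]})$ has probability at most $r^{-2}$. Under
(H0), $-r^{-1}\log P(Y_{[1,r]})\to h$ almost surely, by the
Shannon--McMillan--Breiman theorem for countable alphabets \cite{Ch}. The
Borel--Cantelli lemma now gives
\begin{equation}\label{barron}
\liminf_{r\to\infty}-\frac1r\log q_r(Y_{[1,r]})\ge h\qquad\text{almost surely.}
\end{equation}

Call a run \emph{inner} if it lies in one stem together with the symbol before
it and the symbol after it. A run which is not inner contains the first, the
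last or the next to last symbol of some phrase.

\begin{lemma}\label{lower}
Almost surely, any sequence of copying parsings of the strings $\omega^n$ in
which only $o(r)$ runs are not inner satisfies $\liminf m\log r/r\ge h$.
\end{lemma}

\begin{proof}
Fix a rational $\eta\in(0,1)$ and produce a random word $y\in\mathcal Y^r$ as
follows. Put each index in a set $B$ independently with probability $\eta$.
For $i\in B$, draw $y_i$ independently with the law of $Y_1$. For each maximal
interval of $[1,r]\setminus B$, choose $d$ uniformly in $[1,r]$, and set
$y_i=y_{i-d}$ on that interval, working from left to right. The procedure
fails if some $i-d<1$. Let $q_r(y)$ be the probability of obtaining $y$.

Now let $B$ be the set of indices in $[1,r]$ of runs which are not inner. Two
consecutive inner runs lie in the same stem, and the inner runs of a stem are
consecutive. So $[1,r]\setminus B$ has at most $m$ maximal intervals. Let $J$
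be one of them. An earlier occurrence of its stem contains a copy of the runs
in $J$, with the same neighbouring symbol on each side. This copy therefore
consists of complete runs, none of which is run $0$. Thus $Y_J=Y_{J-d}$ for
some $d\ge1$ with $J-d\subset[1,r]$. It follows that
\[
-\log q_r(Y_{[1,r]})\le|B|\log\frac1\eta+r\log\frac1{1-\eta}
+\sum_{i\in B}\varphi(Y_i)+m\log r .
\]
The first and third terms are $o(r)$, by the hypothesis and (\ref{sparse}).
Apply (\ref{barron}) and let $\eta\to0$.
\end{proof}

\subsection{The number of phrases and the information content}

\begin{theorem}\label{count}
Under (H0), the number of LZ77 phrases almost surely satisfies $t=o(r)$ and
\[
\lim\frac{t\log t}{r}=\lim\frac{t\log r}{r}=h .
\]
\end{theorem}

\begin{proof}
Discard the last phrase and the phrases meeting run $0$. For each remaining
phrase let $J_s$ be the interval of runs that it meets. By Lemma
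\ref{meet}(i), these intervals overlap only as allowed in Lemma \ref{upper}.
They are pairwise different, since a run contains at most one of the phrases
and two phrases cannot cross the same boundary between runs.

The words $Y_{J_s}$ are also pairwise different. Indeed, if
$Y_{J_s}=Y_{J_s-d}$ with $d\ge1$, the whole phrase has an earlier occurrence,
contrary to the definition of LZ77. Lemma \ref{upper} with $u_s=v_s=1$ now
gives (\ref{conseq}) for $M=t$.

At most $3t=o(r)$ runs are not inner. Since $m\le t$, Lemma \ref{lower} gives
the matching lower bound.
\end{proof}

\begin{theorem}\label{codes}
Under (H1), the following statements hold almost surely.
\begin{description}
\item[(i)] $I_{Z_*}/r\to h$ and $AIC/r\to h$.
\item[(ii)] If $h>0$ and $\log n/\log r_n\to\kappa<\infty$, then
$I_{LZ77}/r\to\kappa h$.
\item[(iii)] The number of mixed LZ78 phrases satisfies $m\log r/r\to h$.
\item[(iv)] If (H2) holds, then
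$h\le\liminf I_{CAS}/r\le\limsup I_{CAS}/r\le2h$.
\end{description}
\end{theorem}

The limit for the $AIC$ is a form of Zweim\"uller's theorem \cite{Z06}. We
include its short proof in this setting.

\begin{proof}
(i) We first show that $L=o(r)$ for LZ77. If the $j$-th phrase meets the runs
in $J_j$, then for every integer $K\ge1$
\[
l_j\le|J_j|\,K\prod_{i\in J_j}\max\{1,\tau_i/K\}.
\]
By Lemma \ref{meet}(i) and the concavity of the logarithm,
\[
L\le t\log(2K)+t\log\frac{2(r+1)}t+2\sum_{i=0}^r\log^+\frac{\tau_i}K .
\]
Since $t=o(r)$, we get $\limsup L/r\le2E_P\log^+(\tau_1/K)$, which tends to
$0$ as $K\to\infty$. Now (\ref{cstar}) and Theorem \ref{count} give
$I_{Z_*}/r\to h$, and so $\limsup AIC/r\le h$.

Give each program of length $\ell\ge0$ the weight
$2^{-\ell}/((\ell+1)(\ell+2))$. These weights sum to $1$. Let $q_k(y)$ be the
total weight of the programs whose output has runs $0,\dots,k+1$, with runs
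$1,\dots,k$ described by $y$. Then
\[
-\log q_{r-1}(Y_{[1,r-1]})\le AIC+2\log(AIC+2),
\]
and (\ref{barron}) gives $\liminf AIC/r\ge h$.

(ii) We have $t\sim hr/\log r=n^{1/\kappa+o(1)}$. Fix $\delta\in(0,1)$. By
Lemma \ref{meet}(i), the number of phrases with $n_j\le n^{1-\delta}$ is at
most $n^{(1-\delta)/\kappa+o(1)}=o(t)$. As $\delta$ is arbitrary,
$\sum b_j\sim t\log n\sim\kappa hr$. The claim follows from (\ref{c77}) and
$L=o(r)$.

(iii) Consider any distinct parsing. Take its mixed phrases, except the last
phrase and the one meeting run $0$. Let $J_s$ be the interval of runs met by
such a phrase, and let $u_s,v_s$ be the numbers of symbols it takes from the
first and last of them. The triple $(u_s,v_s,Y_{J_s})$ determines the phrase,
so Lemma \ref{upper} applies. If $B$ is the set of endpoints of the intervals,
then $|B|\le2m$, and (H1) and (\ref{sparse}) give
\[
\sum_s\log(u_sv_s)\le2\sum_{i\in B}\log\tau_i\le Cm+\varepsilon r .
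\]
Hence (\ref{conseq}) holds with $M=m$, both for LZ78 and for CASToRe.

A run which is not inner either contains a constant phrase, or is one of at
most $3m=o(r)$ other runs. By distinctness, at most $|\mathcal A|K+1$ runs of
length at most $K$ contain a constant phrase. The number of longer runs is
$(P(\tau_1>K)+o(1))r$. As $K$ is arbitrary, Lemma \ref{lower} applies to LZ78
and gives the lower bound.

(iv) At most $|\mathcal A|\sqrt r+1$ constant CASToRe phrases have length at
most $\sqrt r$. By Lemma \ref{meet}(ii), the number of the other constant
phrases is at most
\[
C\sum_{i\le r,\ \tau_i>\sqrt r}\log(2\tau_i)
\le\frac{2C}{\log r}\sum_{i\le r,\ \tau_i>\sqrt r}\log^2(2\tau_i)
=o\Big(\frac r{\log r}\Big).
\]
For the last step, replace the threshold $\sqrt r$ by a large constant, and
use (H2) and the ergodic theorem. Together with the bound on $m$, this gives
$t\log t\le(h+o(1))r$. The upper bound follows from (\ref{c78}), and the lower
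bound from (i).
\end{proof}

\section{Dynamical systems}

Let $T$ be a conservative ergodic transformation preserving a $\sigma$-finite
measure $\mu$ on $X$, and let $\alpha$ be a finite measurable partition. The
symbolic orbit $\omega$ of $x$ lists the atoms containing $x,Tx,\dots$. Put
\[
\Gamma=\{x:\ x\text{ and }Tx\text{ lie in different atoms of }\alpha\},
\]
and assume that $0<\mu(\Gamma)<\infty$. Several atoms may have infinite
measure, as happens for maps with several indifferent fixed points.

The first return map $T_\Gamma$ preserves the probability
$P=\mu|_\Gamma/\mu(\Gamma)$ and is ergodic. On $\Gamma$, the runs
$1,2,\dots$ of $\omega$ satisfy $Y_i=Y_1\circ T_\Gamma^{i-1}$, and $\tau_1$ is
the return time. So they form a source of the kind studied in Section 3.

The Krengel entropy \cite{Kr} of a system is the entropy of a first return
map multiplied by the measure of the inducing set. It does not depend on the
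choice of this set, as long as its measure is finite and positive. We denote
by $h_\mu(T,\alpha)$ the Krengel entropy of the symbolic model. It equals the
Krengel entropy $h_\mu(T)$ when $\alpha$ is generating. On $\Gamma$, the
process $(Y_i)$ determines $\omega$ except for its first symbol. Under (H0)
we therefore have $h_\mu(T,\alpha)=\mu(\Gamma)h$.

\begin{theorem}\label{ratio}
Assume (H0). Let $f\in L^1(\mu)$ with $f\ge0$ and $\int f\,d\mu>0$, and let
$t_n$ be the number of LZ77 phrases of $\omega^n$. Then for $\mu$-almost
every $x$
\[
\lim_{n\to\infty}\frac{t_n\log t_n}{\sum_{k<n}f(T^kx)}
=\frac{h_\mu(T,\alpha)}{\int f\,d\mu}.
\]
Under (H1), the statements of Theorem \ref{codes} also hold for $\mu$-almost
every $x$.
\end{theorem}

\begin{proof}
Almost every orbit enters $\Gamma$. Since preimages of null sets are null, it
does so outside the exceptional sets of Section 3. The runs $1,2,\dots$ of $x$
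are those of its first entry point, so Theorems \ref{count} and \ref{codes}
apply to $x$. Moreover $r_n=\sum_{k<n-1}1_\Gamma(T^kx)$. By Hopf's ratio
ergodic theorem, $r_n/\sum_{k<n}f(T^kx)\to\mu(\Gamma)/\int f\,d\mu$.
\end{proof}

If $\mu$ is a probability, then $E_P\tau_1<\infty$ by Kac's formula, and the
choice $f=1$ gives the classical theorem on LZ77.

\begin{remark}
In Theorem \ref{ratio}, (H0) cannot be replaced by finiteness of the Krengel
entropy. Let $R$ be the rotation by the golden mean, and put
$G(y)=\exp\exp(1/y)$ for $0<y<1$. Concatenate the blocks
$0^{\lceil G(R^iy)\rceil}1$, $i\ge0$. This codes a tower over $R$, whose
Krengel entropy is $0$.

The first $j$ points of an orbit of $R$ are at least $c/j$ apart and have
discrepancy $O(\log j/j)$. So $(1+o(1))j/\ln\ln j$ of them lie in
$(0,1/\ln\ln j)$. On this interval $|G'|\ge j\ln j$, so for large $j$ these
points give different run lengths $k$. The first occurrence of $10^k1$ cannot
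lie in a stem, and thus contains the last symbol of a phrase. A symbol belongs
to at most two such occurrences. Hence $t\ge c'r/\ln\ln r$, and
$t\log t/r\to\infty$.
\end{remark}

\section{The Manneville map}

Let $T(x)=x+x^z\pmod1$ with $z>1$, and let $\tilde x+\tilde x^z=1$. We use the
partition $\alpha$ with atoms $A_0=[0,\tilde x]$ and $A_1=(\tilde x,1]$. The
symbols $\mathbb P$ and $\mathbb E$ refer to Lebesgue measure. Put
\[
p=\min\Big\{1,\frac1{z-1}\Big\},\qquad \Lambda_n(x)=\log(T^n)'(x),
\]
and let $N_n$ be the number of ones in $\omega^n$. Cutting $\omega$ after each
$1$ gives blocks $0^{\theta_i-1}1$, $i\ge1$. We use the following classical
facts; see \cite{T80,T83}, \cite[\S6]{Yo}, \cite[\S\S3.6, 4.8]{Aa} and
\cite{Z00}.

\begin{description}
\item[(M1)] $T$ has a conservative ergodic invariant measure $\mu$, whose
density lies between two positive multiples of $x^{1-z}$. We normalise it by
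$\mu(A_1)=1$. The partition $\alpha$ is generating, and
$h_\mu(T)=\int\log T'\,d\mu\in(0,\infty)$.

\item[(M2)] $\mathbb P(\theta_1=k)\asymp k^{-z/(z-1)}$. Moreover (bounded
distortion), there is $D\ge1$ such that for every word $w$ ending in $1$ and
every measurable set $S$
\[
D^{-1}\mathbb P(S)\le
\mathbb P\big(T^{|w|}x\in S\mid\omega^{|w|}=w\big)\le D\,\mathbb P(S).
\]

\item[(M3)] (Darling--Kac theorem.) Under $\mathbb P$, $N_n/a_n$ converges in
distribution to $\mathcal M_p$, the positive Mittag-Leffler variable of order
$p$ and mean $1$, with $\mathcal M_1=1$. Here, for some $\gamma_z>0$,
\[
a_n=\gamma_z\,n^p\quad(z\ne2),\qquad a_n=\gamma_2\,n/\log n\quad(z=2).
\]
\end{description}

\subsection{The main theorem}

\begin{theorem}\label{main}
For every $z>1$ and Lebesgue almost every $x$:
\begin{description}
\item[(i)] $t_n\log t_n\sim I_{Z_*}\sim AIC\sim\Lambda_n$, where $t_n$ is the
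number of LZ77 phrases;
\item[(ii)] $I_{LZ77}\sim\max\{1,z-1\}\,\Lambda_n$;
\item[(iii)] $I_{LZ78}\sim\Lambda_n$ if $z<3$, and
$I_{LZ78}\sim\sqrt{n/2}\,\log n$ if $z\ge3$; in the second case
$I_{LZ78}/\Lambda_n\to\infty$;
\item[(iv)] $1\le\liminf I_{CAS}/\Lambda_n\le\limsup I_{CAS}/\Lambda_n\le2$.
\end{description}
These relations remain true when each quantity is replaced by its Lebesgue
mean. Moreover $\mathbb E[\Lambda_n]\sim h_\mu(T)a_n$, and $\Lambda_n/a_n$
converges in distribution to $h_\mu(T)\mathcal M_p$. In particular, for $z>2$,
\[
\mathbb E[I_{LZ77}(\omega^n)]\sim(z-1)\,h_\mu(T)\,\gamma_z\;n^{1/(z-1)} .
\]
\end{theorem}

The proof uses two lemmas. Note that $0<\mu(\Gamma)\le2\mu(A_1)$, because
$\Gamma\subset A_1\cup T^{-1}A_1$. By Hopf's theorem, almost everywhere
\begin{equation}\label{hopf}
r_n\sim\mu(\Gamma)N_n,\qquad \Lambda_n\sim h_\mu(T)N_n .
\end{equation}

\begin{lemma}\label{growth}
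We have $E_P\tau_1^s<\infty$ for $0<s<p$, so (H2) holds. Almost everywhere
$\log r_n/\log n\to p$. If $z>2$, then almost everywhere
$r_n=O(n^p\log\log n)$.
\end{lemma}

\begin{proof}
If $x\in\Gamma$ and $\tau_1\ge k$, then $\omega$ starts with $10^k$ or with
$01^k$. The density of $\mu$ is bounded on $A_1$, so by (M2) the first case has
measure $O(k^{-p})$. By invariance, the second has measure at most
$\mu(\omega^k=1^k)=O(T'(\tilde x)^{-k})$. This proves the first claim.

For $0<s<p$, the ergodic theorem gives
\begin{equation}\label{moment}
n^s\le\sum_{i=0}^{r}\tau_i^s=O(r).
\end{equation}
Hence $\liminf\log r_n/\log n\ge p$. If $z\le2$ this is enough, since
$r_n\le n$. If $z>2$, (M2) gives $c>0$ such that
\[
\mathbb P(N_n\ge j)\le\mathbb P(\theta_1\le n,\dots,\theta_j\le n)
\le(1-cn^{-p})^j .
\]
For $n=2^k$ and $j=\lceil2c^{-1}n^p\ln k\rceil$ this is at most $k^{-2}$. The
Borel--Cantelli lemma and the monotonicity of $N_n$ give
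$N_n=O(n^p\log\log n)$. We conclude by (\ref{hopf}).
\end{proof}

\begin{lemma}\label{ui}
Let $V_n=\sum_{i=1}^{N_n+1}\log^2(2\theta_i)$. The sequence $V_n/a_n$ is
uniformly integrable under $\mathbb P$. Moreover $\Lambda_n\le CV_n$, and the
quantity $W$ of Lemma \ref{crude} for $\omega^n$ satisfies $W\le CV_n$, with
$C$ independent of $x$ and $n$.
\end{lemma}

\begin{proof}
For $j<k$, (M2) gives
$\mathbb P(\omega_j=\omega_k=1)\le
D\,\mathbb P(\omega_j=1)\,\mathbb P(\omega_{k-j}=1)$. Therefore
\[
\mathbb E[N_n^2]\le\mathbb E[N_n]+2D\,\mathbb E[N_n]^2,
\]
and $N_n/\mathbb E[N_n]$ is bounded in $L^2$. Suppose that
$a_n/\mathbb E[N_n]\to c\in[0,\infty]$ along a subsequence. By (M3),
$N_n/\mathbb E[N_n]$ tends in distribution to $c\mathcal M_p$ along it, and
the $L^2$ bound forces $c=1$. So $\mathbb E[N_n]\sim a_n$, and $N_n/a_n$ is
bounded in $L^2$.

Put $\psi_K(\theta)=(\log^2(2\theta)-K)^+$. Then
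\[
V_n\le K(N_n+1)+\sum_{i=1}^{N_n+1}\psi_K(\theta_i).
\]
The event $i\le N_n+1$ is the event $\theta_1+\dots+\theta_{i-1}\le n$. By
(M2), the last sum therefore has mean at most
$D\,\mathbb E[\psi_K(\theta_1)]\,\mathbb E[N_n+1]$. Since
$\mathbb E[\psi_K(\theta_1)]\to0$ as $K\to\infty$, uniform integrability
follows.

The runs of zeros of $\omega^n$ lie in different blocks among the first
$N_n+1$. A run of $\lambda$ ones contributes at most $C\lambda$ to $W$, and
$N_n\le V_n$. Hence $W\le CV_n$. Finally, (M2) implies that
$(T^k)'\le D/\mathbb P(\theta_1=k)$ on $\{\theta_1=k\}$. So a block of length
$k$ contributes at most $C\log(2k)$ to $\Lambda_n$. The same is true of a part
of a block, because $T'\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By (\ref{hopf}) and the identity $h_\mu(T)=\mu(\Gamma)h$, we have
$\Lambda_n\sim hr_n$ with $h>0$. By Lemma \ref{growth} and Theorem
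\ref{ratio}, the results of Section 3 apply with $\kappa=1/p$. This proves
(i), (ii) and (iv) almost everywhere.

\emph{The algorithm LZ78.} Every nonempty prefix of an LZ78 phrase is a
phrase. So, apart from the last phrase, the constant phrases are
$0,0^2,\dots,0^{M_0}$ and $1,1^2,\dots,1^{M_1}$ for some $M_0,M_1$. Counting
their symbols, and using Theorem \ref{codes}(iii), we have
\begin{equation}\label{t78}
t=m+M_0+M_1+O(1),\quad M_0\le\sqrt{2n},\quad M_1\le\sqrt{2N_n},
\quad m\sim\frac{hr}{\log r}.
\end{equation}
If $z<3$, then $r=n^{p+o(1)}$ with $p>1/2$. Hence $t\sim m$ and
$I_{LZ78}\sim hr\sim\Lambda_n$.

If $z\ge3$, Lemma \ref{growth} shows that $r$, $N_n$ and $\Lambda_n$ are
$O(\sqrt n\log\log n)$, while $\log r\sim p\log n$. Hence
$m+M_1=o(\sqrt n)$ and $t=O(\sqrt n)$. No LZ78 phrase is longer than $t$. So
the mixed phrases cover at most $\min\{\tau_i,2t\}$ symbols of run $i$. Fix
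$0<s<p$. By (\ref{moment}), their total length is at most
\[
(2t)^{1-s}\sum_{i=0}^r\tau_i^s=O(n^{1-s/2}\log\log n)=o(n).
\]
The phrases made of ones and the last phrase cover at most $N_n+t=o(n)$
symbols. Therefore $M_0(M_0+1)/2=n-o(n)$. This gives $t\sim\sqrt{2n}$ and
$I_{LZ78}\sim\sqrt{n/2}\,\log n$, which completes (iii).

\emph{Distributions and means.} By (\ref{hopf}) and (M3), $\Lambda_n/a_n$
converges in distribution to $h_\mu(T)\mathcal M_p$. By Lemma \ref{ui}, the
means converge too.

Distinguishing the cases $t\le n^{p/2}$ and $t>n^{p/2}$, we have
\[
t\log n\le n^{p/2}\log n+(2/p)\,t\log t .
\]
Let $I$ be any of $t_n\log t_n$, $I_{Z_*}$, $AIC$, $I_{LZ77}$ and $I_{CAS}$.
Lemmas \ref{crude} and \ref{ui}, with the bounds on $M_0$ and $M_1$ in
(\ref{t78}), give
\[
I\le C(V_n+n^{p/2}\log n),\qquad I_{LZ78}\le C(V_n+\sqrt n\log n),
\]
with $C$ independent of $x$. Thus $I/a_n$ is uniformly integrable, and so is
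$I_{LZ78}/a_n$ when $z<3$.

If $I/\Lambda_n\to c$ almost everywhere, then $(I-c\Lambda_n)/a_n\to0$ in
probability, because $\Lambda_n/a_n$ is tight. By uniform integrability the
convergence holds in $L^1$. This argument also applies to $I_{LZ78}$ for
$z<3$, and to $(I_{CAS}-2\Lambda_n)^+$ and $(\Lambda_n-I_{CAS})^+$. Finally,
for $z\ge3$ we have $a_n=o(\sqrt n\log n)$. So
$I_{LZ78}/(\sqrt n\log n)$ is uniformly integrable, and its mean converges to
its almost sure limit.
\end{proof}

\subsection{The indicators of weak chaos}

In \cite{BBGMV}, the $q$-entropy of an information measure $I$ relative to a
partition is $h^q=\limsup\mathbb E[I(\omega^n)]/n^q$. The intermittent chaos
index is $\inf\{q>0:h^q=0\}$. Theorem \ref{main} gives the following values.

\begin{corollary}
For the Manneville map with $z>2$, and $p=1/(z-1)$,
\[
h^p_{AIC}=h^p_{Z_*}=\gamma_zh_\mu(T),\qquad
h^p_{LZ77}=(z-1)\,h^p_{AIC},\qquad
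h^p_{AIC}\le h^p_{CAS}\le2h^p_{AIC}.
\]
The chaos index is $p$ for CASToRe and $\max\{p,1/2\}$ for LZ78.
\end{corollary}

\textbf{Remarks.} The corollary proves the exponent which the experiments of
\cite{BBGMV} suggested for CASToRe. It also shows that for $z>3$ CASToRe
compresses these orbits asymptotically better than both Lempel--Ziv
algorithms. We have not determined whether $I_{CAS}/AIC$ has a limit, and our
proofs give no rates of convergence.

\end{document}
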